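\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\pf}{\noindent{\it Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}\quad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\ve}{\varepsilon}

\begin{document}

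\begin{center}
{\large\bf Exact Solution of the Level-2 Analogue\\ of the Haldane--Shastry State}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the spin-1 state obtained by placing the level-2 vertex operator of $\slh$ at the $N$-th roots of unity, together with its $\mathfrak{so}_n$ generalization. These states have been conjectured to be described by the Wess--Zumino--Witten model. We prove that for $n\ge3$, $n\ne4$, they are not: the staggered spin correlation has the exponent $3-4/\sqrt n$ instead of $n/4$, and the level is multiplied by $\sin^2(\pi/\sqrt n)$. The conformal limit is a deformation of the trace form on $\End\HH$ which is invariant under the level-0 action.
\end{abstract}

\section{Introduction}

At level 1, the $N$-point function of the spin-$1/2$ vertex operator of $\slh$, evaluated at the $N$-th roots of unity, is the ground state of the Haldane--Shastry chain \cite{Hal,Sha,CS}. Here we solve the corresponding state at level 2, and find that its conformal limit is not the one attributed to it. We begin with the history of the problem.

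The Yangian multiplets of the Haldane--Shastry chain reappear in the level-1 highest weight modules \cite{HHTBP}. This was explained by means of a basis created by vertex operators \cite{BPS,BLSa}. Jimbo, Kedem, Konno, Miwa and Petersen \cite{JKKMP} deformed that construction to a level-0 action of $U_q(\slh)$ on the sum $\HH$ of these modules. They asked whether their action belongs to a physical model, and how the structure on $\HH$ is related to the level-0 action on $\End\HH$, the space of states of Ref.~\cite{DFJMN}. Similar multiplets were found in the characters at higher level \cite{BLSb,ANOT}. One therefore wants a chain which is related to level $k$ as the Haldane--Shastry chain is to level 1.

The standard candidate uses the vertex operator of spin $k/2$ at level $k$. Greiter \cite{Gre} and Nielsen, Cirac and Sierra \cite{NCS} found long range Hamiltonians having its $N$-point function as a ground state. For $k=2$ the vertex operator is a triplet of free fermions, and the state is the Pfaffian of Moore and Read \cite{MR} restricted to a lattice. Tu \cite{Tu} extended this case to $n$ fermions. On numerical evidence, these states were conjectured to be described by the Wess--Zumino--Witten (WZW) model, namely $SU(2)_2$ for spin 1 and $SO(n)_1$ in general \cite{NCS,TRSG,Tu}. As far as we know, no exact solution was available for spin 1, or for any $n\ge5$.

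Let $L_r$ generate the rotations in the $(1,2)$-plane at the site $r$. For $n=3$ it is the spin operator $S^z_r$. According to the conjecture, $\ev{L_0L_r}$ has a staggered part of order $r^{-n/4}$, possibly with a logarithmic factor, and a uniform part $-1/(2\pi^2r^2)$. We shall compute this function exactly for every $N$. In the infinite chain the result is
\begin{equation}\label{intro}
\ev{L_0L_r}=\frac{\pi}{4\,\Gamma(2/\sqrt n)^2}\,\frac{(-1)^r}{(\pi r)^{3-4/\sqrt n}}
-\frac{\sin^2(\pi/\sqrt n)}{2\pi^2r^2}+\cdots ,
\end{equation}
where the remainder is smaller than both terms. Thus the conjecture is false for $n=3$ and for all $n\ge5$. For spin 1 the exponent is $0.6906\ldots$ instead of $3/4$, and the level is $1.884\ldots$ instead of 2. The discrepancy is hard to see numerically, because both quantities, as functions of $n$, are tangent to their WZW values at $n=4$.

We also determine the limit that does occur. The vertex operators map $\End\HH$ to the chain and intertwine the level-0 action with the lattice spins. The WZW description requires the inner product of the chain to tend to the trace form on $\End\HH$. We show that it tends to another invariant form, depending on the angle $\pi/\sqrt n$, and that the trace form corresponds to the angle $\pi/2$ (Theorem \ref{thm:form}). For spin 1 the trace form can be restored by admitting holes at one particular fugacity. In addition we obtain a formula for all correlation functions at finite $N$ (Proposition \ref{prop:red} and Theorem \ref{thm:det}), and, for $n\le15$, the scaling limit of all multi-point functions of the staggered spin (Theorem \ref{thm:neel}). Our results concern these wave functions. We do not determine the excitation spectrum of the parent Hamiltonians, and we do not treat $k\ge3$ or the $q$-deformation.

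Several ingredients have appeared before. Excited states were built from modified conformal blocks in Ref.~\cite{HSTN}. The expectation that their inner products become those of conformal field theory is discussed, for quantum Hall states, in Ref.~\cite{DRR}. At level 1 the norm is a Pfaffian \cite{SP}. Lemma \ref{lem:haf} is the usual bosonization identity, and Lemma \ref{lem:diff} is of the kind found by Calogero and Perelomov \cite{CP}. The evaluation in Theorem \ref{thm:det} is in the spirit of Varchenko's determinant formulas \cite{Var}. Apart from these, the argument rests on two points.

(i) In two copies of $\HH$, the sum over the spin at one site becomes a free boson current. This makes the state solvable. It also causes the anomaly, since the zero mode of the current is conserved and the trace form does not respect it.

(ii) An insertion of $p$ local operators leads to a determinant of size $N-p$. We reduce it to a determinant of size $p$ by finding the cokernel of a first order differential operator.

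\section{Vertex operators}

In this section we define the states and express their inner products through two copies of the Fock space. We fix $n\ge2$, and $N$ is always even. We write
\[
\theta_j=\frac{2\pi j}N,\qquad g(\theta)=\frac1{2\sin(\theta/2)} .
\]

\subsection{The module $\HH$}

Let $\psi^a_k$ ($1\le a\le n$, $k\in\Z+\frac12$) satisfy
\[
\psi^a_k\psi^b_l+\psi^b_l\psi^a_k=\delta_{ab}\delta_{k+l,0},\qquad(\psi^a_k)^\dagger=\psi^a_{-k}.
\]
Let $\vac$ be annihilated by the $\psi^a_k$ with $k>0$, and let $\HH$ be the span of the monomials in the other generators applied to $\vac$. The operator $\NN$ counts the factors of a monomial. Its parity splits $\HH=\HH_0\oplus\HH_1$ into the vacuum and vector modules of $\widehat{\mathfrak{so}}_n$ at level 1. For $n=3$ these are the level-2 modules $V(2\Lambda_0)$ and $V(2\Lambda_1)$ of $\slh$.

The vertex operators are $\psi^a(\theta)=\sum_k\psi^a_ke^{-ik\theta}$. Matrix elements of their products converge when the imaginary parts of the arguments increase from left to right. They continue meromorphically, and are given by Wick's theorem with
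\[
\ev{\psi^a(\theta)\psi^b(\theta')}=-i\,\delta_{ab}\,g(\theta-\theta').
\]
Products of fields at distinct real points are always understood in this sense.

Let $\EE\subset\End\HH$ be the span of the operators $|u\rangle\langle v|$ with $u,v\in\HH$ of the same parity, and put $\Omega=\vac\langle0|$. By a \emph{loop} we mean a contractible loop $\gamma(\theta)$ in $SO(n)$ whose entries are trigonometric polynomials. It is implemented by a unitary operator $\hat\gamma$, preserving $\HH_0$ and $\HH_1$, such that $\hat\gamma^{-1}\psi(\theta)\hat\gamma=\gamma(\theta)\psi(\theta)$ \cite{PS}. The phase of $\hat\gamma$ cancels in $x\mapsto\hat\gamma x\hat\gamma^{-1}$, so this is a level-0 action on $\EE$.

Let $L=-i(E_{12}-E_{21})\in\End\C^n$. The corresponding currents $J_m=i\sum_k\psi^1_k\psi^2_{m-k}$ satisfy
\[
[J_m,J_l]=m\delta_{m+l,0},\qquad[J_m,\psi(\theta)]=e^{im\theta}L\psi(\theta).
\]

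\subsection{Vectors of the chain}

Let $v_1,\dots,v_n$ be the standard basis of $\C^n$. For $x\in\EE$ set
\begin{equation}\label{Psi}
\Psi_N(x)=\sum_{a_1,\dots,a_N}\tr\bigl(x\,\psi^{a_1}(\theta_1)\cdots\psi^{a_N}(\theta_N)\bigr)\,
v_{a_1}\otimes\cdots\otimes v_{a_N}.
\end{equation}
The state of Refs.~\cite{Gre,NCS,Tu} is $\Psi_N(\Omega)$. Up to a phase, its components are the Pfaffians of the matrices $\bigl(\delta_{a_ia_j}g(\theta_i-\theta_j)\bigr)$, with zeros on the diagonal. The normalized expectation in this state is denoted by $\ev{\cdot}_N$.

We also use a version with holes. For $\tau\ge0$, adjoin to $\C^n$ an invariant unit vector $v_0$, put
\[
\psi^0(\theta)=\sqrt\mu,\qquad\mu=\sqrt n\,N\tau/2,
\]
and let the $a_j$ in (\ref{Psi}) range over $0,\dots,n$. The resulting vector is called $\Psi^\tau_N(x)$. Thus $\Psi^0_N=\Psi_N$.

\begin{prop}\label{prop:int}
Let $U_N(\gamma)=\gamma(\theta_1)\otimes\cdots\otimes\gamma(\theta_N)$ and $L(m)=\sum_je^{im\theta_j}L_j$. Then
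\[
U_N(\gamma)\Psi^\tau_N(x)=\Psi^\tau_N(\hat\gamma x\hat\gamma^{-1}),\qquad
L(m)\Psi^\tau_N(x)=\Psi^\tau_N([x,J_m]).
\]
\end{prop}

This follows by moving $\hat\gamma$ or $J_m$ around the trace.

\subsection{Doubling}

On $\HH\otimes\HH$ consider the two anticommuting sets of fermions $\psi_1=\psi\otimes1$ and $\psi_2=(-1)^\NN\otimes\psi$. For $A\in\End\C^n$ put
\[
I^A(\theta)=\sum_{a,b}\psi_1^a(\theta)A_{ab}\psi_2^b(\theta),
\]
and write $I(\theta)$ when $A$ is the identity. Inner products are antilinear in the first argument.

\begin{prop}\label{prop:double}
For $x,y\in\EE$,
\[
\bigl(\Psi_N(x),\,A_1\otimes\cdots\otimes A_N\,\Psi_N(y)\bigr)
=\tr\bigl((x^\dagger\otimes y)\,I^{A_1}(\theta_1)\cdots I^{A_N}(\theta_N)\bigr).
\]
\end{prop}

\pf The complex conjugate of a component of $\Psi_N(x)$ is $\tr(x^\dagger\psi^{a_N}\cdots\psi^{a_1})$. Bilinears at distinct points commute with all the other factors, so
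\[
\prod_j\psi_1^{a_j}\psi_2^{b_j}=\psi_1^{a_N}\cdots\psi_1^{a_1}\,\psi_2^{b_1}\cdots\psi_2^{b_N}.
\]
The factors $(-1)^\NN$ cancel since $N$ is even. \qed

The same proof applies to any even number of distinct points.

\subsection{The current $I(\theta)$}

The modes of $I(\theta)=\sum_mI_me^{-im\theta}$ satisfy $[I_m,I_l]=-nm\,\delta_{m+l,0}$. Hence $I$ is a free boson current with contraction $n\,g(\theta-\theta')^2$. Its zero mode is anti-Hermitian, and $e^{\vartheta I_0}$ rotates the pair $(\psi_1,\psi_2)$ through the angle $\vartheta$.

\begin{lem}\label{lem:haf}
For distinct points $t_1,\dots,t_M$ of the circle, let $g_{ij}=g(t_i-t_j)$ and $g_{ii}=0$. Then
\[
\det(g_{ij}+h_i\delta_{ij})=\sum\ \prod_{\{i,j\}\ {\rm paired}}g_{ij}^2\prod_{l\ {\rm unpaired}}h_l ,
\]
the sum being over all partial pairings of $\{1,\dots,M\}$.
\end{lem}

\pf Expand the determinant in cycles. The cycles of length 1 and 2 give the right hand side. With $z_i=e^{it_i}$, the product of the $g_{ij}$ along a cycle is $\prod1/(z_i-z_j)$ times a factor independent of the cyclic order. Inserting a point $z$ between consecutive points $z_a,z_b$ of a cycle multiplies this product by $1/(z_a-z)-1/(z_b-z)$. The sum over the positions of $z$ telescopes to zero. Hence the cycles on any given set of three or more points cancel. \qed

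Now take the points $\theta_j$. Put $e_k(\theta)=e^{ik\theta}$, $K=(N-1)/2$, and
\[
\TT={\rm span}\{e_k\mid k\in\Z+\tfrac12,\ |k|\le K\}.
\]
An element of $\TT$ is determined by its values at the $\theta_j$. The basis dual to these values is
\[
s_j(\theta)=\frac{\sin\bigl(N(\theta-\theta_j)/2\bigr)}{N\sin\bigl((\theta-\theta_j)/2\bigr)} .
\]
Let $\partial$ be the matrix of $d/d\theta$ in this basis. Computing $s_j'(\theta_i)$ gives

\begin{lem}\label{lem:diff}
We have $\partial_{ij}=(-1)^{i-j}g_{ij}$. In particular $\det g=\det\partial=\prod_{|k|\le K}(ik)$.
\end{lem}

For a periodic function $h$ we write $\partial+h$ for the matrix $\partial_{ij}+h(\theta_i)\delta_{ij}$. It has the same principal minors as $g_{ij}+h(\theta_i)\delta_{ij}$. Wick's theorem for $I$ and the two lemmas give

\begin{prop}\label{prop:wick}
With bosonic normal ordering,
\[
\prod_{j=1}^N\bigl(\mu\pm I(\theta_j)\bigr)=n^{N/2}:\det\Bigl(\partial+\frac{\mu\pm I}{\sqrt n}\Bigr):\ .
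\]
In particular $\|\Psi_N(\Omega)\|^2=n^{N/2}\det\partial=n^{N/2}\,2^{-N}((N-1)!!)^2$.
\end{prop}

\section{Correlation functions}

Fix sites $1\le r_1<\dots<r_p\le N$, where $p\ge2$, and put
\[
x_i=\theta_{r_i},\qquad y_i=x_i/2,\qquad x_{p+1}=x_1+2\pi,\qquad y_{p+1}=y_1+\pi .
\]
We compute $\ev{A_1\cdots A_p}_N$, where $A_i$ acts at the site $r_i$. By linearity it is enough to take each $A_i$ antisymmetric, or symmetric and traceless.

\subsection{Reduction to a determinant}

Put $\chi=(\psi_1+i\psi_2)/\sqrt2$ and $\chi^*=(\psi_1-i\psi_2)/\sqrt2$. Their only nonzero contractions are $\ev{\chi^a\chi^{*a}}=\ev{\chi^{*a}\chi^a}=-ig$. Define the normal ordered bilinears
\[
O^0_A=-i\,\chi^*A\chi,\qquad O^2_A=-\tfrac i2\,\chi A\chi,\qquad O^{-2}_A=\tfrac i2\,\chi^*A\chi^* .
\]
Then $I^A=O_A^0$ for symmetric $A$, and $I^A=O_A^2+O_A^{-2}$ for antisymmetric $A$. Accordingly let $\ve_i=0$ if $A_i$ is symmetric and $\ve_i=\pm2$ otherwise. The free fermion correlator
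\[
W_\ve=\ev{O^{\ve_1}_{A_1}(x_1)\cdots O^{\ve_p}_{A_p}(x_p)}
\]
vanishes unless $\sum\ve_i=0$.

For numbers $\alpha_i$ with $\sum\alpha_i=0$, set
\[
h(\theta)=\frac12\sum_i\alpha_i\cot\frac{\theta-x_i}2,\qquad
D(\alpha_1,\dots,\alpha_p)=\frac{\det{}'(\partial+h)}{\det\partial},
\]
where the prime means that the rows and columns $r_1,\dots,r_p$ are deleted.

\begin{prop}\label{prop:red}
\[
\ev{A_1\cdots A_p}_N=n^{-p/2}\sum_\ve W_\ve\,D\bigl(\ve_1/\sqrt n,\dots,\ve_p/\sqrt n\bigr).
\]
\end{prop}

\pf By Proposition \ref{prop:double} we need the vacuum expectation of the $O^{\ve_i}_{A_i}(x_i)$ together with the currents $I(\theta_j)$ at the other $N-p$ sites. We have $I=-i\chi^*\chi$, and the singular part of $I(\theta)O_A^\ve(x)$ is $\ve\,O_A^\ve(x)/(\theta-x)$. There is no double pole, since $A$ is traceless.

As a function of the argument $\theta$ of one current, the expectation is meromorphic and periodic, and it tends to 0 as $\im\theta\to\pm i\infty$ along vertical lines. So it is determined by its poles. Thus this current either is paired with another one, giving $n\,g^2$, or gives the factor $\frac12\sum_i\ve_i\cot((\theta-x_i)/2)$. By induction we obtain $W_\ve$ times a sum over partial pairings. Lemmas \ref{lem:haf} and \ref{lem:diff} identify this sum with $n^{(N-p)/2}\det{}'(\partial+h)$, where $\alpha_i=\ve_i/\sqrt n$. Finally divide by the norm. \qed

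\subsection{Evaluation of the determinant}

Define
\begin{gather*}
w(y)=\prod_l|\sin(y-y_l)|^{\alpha_l},\qquad w_i=\prod_{l\ne i}|\sin(y_i-y_l)|^{\alpha_l},\\
M_{ij}=\int_{y_i}^{y_{i+1}}w(y)\,\frac{\sin Ny}{\sin(y-y_j)}\,dy .
\end{gather*}
The integrals converge for $\re\alpha_l>-1$, and are defined elsewhere by analytic continuation.

\begin{thm}\label{thm:det}
If $\sum\alpha_i=0$, then
\begin{equation}\label{D}
D(\alpha_1,\dots,\alpha_p)=(-1)^{r_1+\dots+r_p}\Bigl(-\frac2N\Bigr)^p
\frac{\det(M_{ij})_{1\le i,j\le p}}{2\prod_i\Gamma(1+\alpha_i)\,w_i}.
\end{equation}
\end{thm}

\pf The left hand side is a polynomial in the $\alpha_i$. By analytic continuation we may therefore assume that they are purely imaginary.

\step1 Put $q(\theta)=\prod_i\sin((\theta-x_i)/2)$ and $b_m=q\,e_{m+p/2}$ for $m\in\Z+\frac12$. The function $b_m$ has the frequencies $m,\dots,m+p$. Those with $-K\le m\le K-p$ form a basis $b$ of the subspace $\TT_0\subset\TT$ of functions vanishing at $x_1,\dots,x_p$.

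Let $\DD f=f'+hf$. Since $\sum\alpha_i=0$, the function $h$ tends to 0 as $\im\theta\to\pm\infty$. So $hb_m$ is a trigonometric polynomial with frequencies $m+1,\dots,m+p-1$. We conclude that
\begin{equation}\label{extreme}
\parbox{0.8\textwidth}{the lowest and highest Fourier coefficients of $\DD b_m$ are those of $b_m$ multiplied by $im$ and $i(m+p)$, respectively.}
\end{equation}
In particular $\DD$ maps $\TT_0$ injectively into $\TT$.

Choose a volume form on $\TT$. For a $p$-tuple $f$ of elements of $\TT$ put
\[
\Delta(f)={\rm vol}(\DD b,f),\qquad\Delta_0(f)={\rm vol}(b,f).
\]
Let $s=(s_{r_1},\dots,s_{r_p})$. The endomorphism of $\TT$ which equals $\DD$ on $\TT_0$ and fixes $s$ is block triangular in the basis $s_j$. Hence
\begin{equation}\label{ratio}
\det{}'(\partial+h)=\Delta(s)/\Delta_0(s).
\end{equation}
For the $p$ highest modes $t=(e_{K-p+1},\dots,e_K)$, both determinants are triangular in the Fourier basis. By (\ref{extreme}),
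\begin{equation}\label{top}
\frac{\Delta(t)}{\Delta_0(t)}=\prod_{m=-K}^{K-p}(im)=\frac{\det\partial}{i^p\,K(K-1)\cdots(K-p+1)}.
\end{equation}

\step2 Introduce the functionals
\[
\ell_i(f)=\int_{x_i}^{x_{i+1}}w(\theta/2)f(\theta)\,d\theta\qquad(1\le i\le p).
\]
The logarithmic derivative of $w(\theta/2)$ is $h$, and $b_m$ vanishes at the endpoints. Therefore $\ell_i(\DD b_m)=0$ for every $m$. Consider
\[
C(m)=\det\bigl(\ell_i(e_{m+j})\bigr),\qquad V(m)=\det\bigl(e_{m+j}(x_i)\bigr)\qquad(0\le j<p).
\]
The sequences $\ell_i(e_m)$ satisfy the recursion of order $p$ given by the coefficients of $\DD b_m$. The sequences $e_m(x_i)$ satisfy the one given by the coefficients of $b_m$. The ratio of two successive determinants depends only on the extreme coefficients of the recursion. So (\ref{extreme}) shows that
\[
\kappa=m(m+1)\cdots(m+p-1)\,C(m)/V(m)
\]
is independent of $m$. Here $V(m)$ is a nonzero Vandermonde determinant, and $|V(m)|$ is constant.

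We find $\kappa$ by letting $m\to\infty$. The endpoint singularities of the integrand give
\[
\ell_i(e_m)=i^{1+\alpha_i}P_i+i^{-1-\alpha_{i+1}}P_{i+1}+O(m^{-2}),\qquad
P_i=2^{-\alpha_i}w_i\,\Gamma(1+\alpha_i)\,m^{-1-\alpha_i}e_m(x_i).
\]
Here $i^z=e^{i\pi z/2}$ and $\alpha_{p+1}=\alpha_1$. Also $P_{p+1}=-P_1$, because $e_m$ is antiperiodic. The matrix expressing the $\ell_i$ through the $P_i$ has determinant $i^p+(-1)^pi^{-p}=2i^p$. Hence
\[
\kappa=2i^p\prod_i\Gamma(1+\alpha_i)\,w_i\ne0 .
\]

\step3 Since $\kappa\ne0$, the $\ell_i$ are coordinates on $\TT/\DD\TT_0$. Thus $\Delta(f)$ is proportional to $\det(\ell_i(f_j))$. Likewise $\Delta_0(f)=\Delta_0(s)\det(f_j(x_i))$. Therefore
\[
\frac{\Delta(s)}{\Delta_0(s)}=\frac{\Delta(t)}{\Delta_0(t)}\cdot\frac{V(K-p+1)}{C(K-p+1)}\cdot\det\bigl(\ell_i(s_{r_j})\bigr).
\]
By (\ref{ratio}) and (\ref{top}) we get $D=\det(\ell_i(s_{r_j}))/(i^p\kappa)$. It remains to note that $\ell_i(s_{r_j})=(2/N)(-1)^{r_j}M_{ij}$. \qed

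\subsection{Rotation of the contours}

Let $w_i(t)$ be the analytic continuation of $\prod_{l\ne i}|\sin(y_i-y_l+t)|^{\alpha_l}$ from small real $t$. Put
\[
G_{ij}=\int_0^\infty e^{-N\eta}\,\frac{(\sinh\eta)^{\alpha_i}\,w_i(i\eta)}{\sin(y_i-y_j+i\eta)}\,d\eta ,
\]
again continued analytically in the exponents. For real exponents define real row vectors $U_i,V_i$ by
\[
(V_i+iU_i)_j=(-1)^{r_i}G_{ij},\qquad U_{p+1}=-U_1,\quad V_{p+1}=-V_1 .
\]
Write $c_i=\cos(\pi\alpha_i/2)$ and $\sigma_i=\sin(\pi\alpha_i/2)$.

\begin{lem}\label{lem:ray}
The $i$-th row of $M$ is
\[
M_i=(c_iV_i-\sigma_iU_i)-(c_{i+1}V_{i+1}+\sigma_{i+1}U_{i+1}).
\]
\end{lem}

\pf Drop the condition $\sum\alpha_l=0$ for the moment, and take all $\alpha_l$ small and positive. Write $\sin Ny=\im e^{iNy}$, and replace the segment $[y_i,y_{i+1}]$ by the two vertical rays above its endpoints. They contribute $\im\bigl(i^{1+\alpha_i}(V_i+iU_i)\bigr)$ and $-\im\bigl(i^{1-\alpha_{i+1}}(V_{i+1}+iU_{i+1})\bigr)$. For the last row, $\sin(y-y_j)$ changes sign under $y\mapsto y+\pi$. Now continue analytically. \qed

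\section{Conformal limit}

\subsection{The limiting states}

For $x,y\in\EE$ and real $\vartheta$ define
\[
B_\vartheta(x,y)=\tr\bigl((x^\dagger\otimes y)\cosh(\vartheta I_0)\bigr).
\]
On a product of two vectors of equal parity, $e^{\pm\pi I_0/2}$ exchanges the factors. Hence $B_{\pi/2}(x,y)=\tr(x^\dagger y)$, which is the inner product of the WZW model.

\begin{thm}\label{thm:form}
For $\tau\ge0$ and $x,y\in\EE$,
\begin{equation}\label{form}
\lim_{N\to\infty}\frac{\bigl(\Psi_N^\tau(x),\Psi_N^\tau(y)\bigr)}{\|\Psi^\tau_N(\Omega)\|^2}=B_\vartheta(x,y),
\qquad\vartheta=\frac2{\sqrt n}\arctan\frac1\tau .
\end{equation}
In particular $\vartheta=\pi/\sqrt n$ for the chain without holes.
\end{thm}

For a loop $\gamma$, let $H_\gamma=P_-\gamma P_+$, where $P_\pm$ are the projections on the positive and negative modes of antiperiodic $\C^n$-valued functions. This Hankel operator has finite rank.

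\begin{cor}\label{cor}
In the state $\Psi^\tau_N(\Omega)$, as $N\to\infty$,
\[
\ev{U_N(\gamma)}\to\det\bigl(1-\sin^2\vartheta\,H_\gamma^*H_\gamma\bigr)^{1/2},\qquad
\ev{L(m)^\dagger L(m)}\to|m|\sin^2\vartheta .
\]
For $\tau=0$, $n\ge3$ and $n\ne4$, the limit is not the vacuum state of a WZW model at any level. For $n=3$ and $\tau=\cot(\sqrt3\,\pi/4)$, it is the vacuum state of the $SU(2)_2$ model.
\end{cor}

\pf The vacuum expectation of $e^{\pm\vartheta I_0}$ in the first factor is the operator $(\cos\vartheta)^\NN$ on the second. So $B_\vartheta(\Omega,y)=\tr\bigl((\cos\vartheta)^\NN y\bigr)$. By Proposition \ref{prop:int}, the first limit is $\langle u|(\cos\vartheta)^\NN|u\rangle$ with $u=\hat\gamma\vac$.

Bring this even Gaussian vector to its normal form \cite{BM}. It consists of independent pairs of modes, each pair being occupied with some probability $\rho$ and otherwise empty. The numbers $\rho$, each counted twice, are the eigenvalues of $H_\gamma^*H_\gamma$. A pair contributes the factor $1-\rho+\rho\cos^2\vartheta$. This proves the first formula.

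For the second we may take $m>0$. Then $[[\Omega,J_m],J_{-m}]=m\Omega-J_{-m}\Omega J_m$. The vector $J_{-m}\vac$ has $\NN=2$ and squared norm $m$. So the limit is $m-m\cos^2\vartheta$.

In a WZW vacuum the second limit is $\ell|m|$, where $\ell$ is an integer for $n\ge5$, and $2\ell$ is the level of $\slh$ for $n=3$. But $0<\sin^2(\pi/\sqrt n)<1$ for $n\ge5$, and $2\sin^2(\pi/\sqrt3)=1.884\ldots$. The last value of $\tau$ gives $\vartheta=\pi/2$. \qed

We turn to the spin correlations of $\Psi_N(\Omega)$. For two sites at distance $r$, where $0<r<N$, put
\[
\alpha=\frac2{\sqrt n},\qquad\varphi=\frac{\pi r}N,\qquad X=N\sin\varphi,\qquad
c=\cos\frac{\pi\alpha}2,\qquad\sigma=\sin\frac{\pi\alpha}2 .
\]
Define the entire function of $\beta$
\[
E_\beta=\frac{X^\beta}{\Gamma(\beta)}\int_0^\infty e^{-N\eta}(\sinh\eta)^{\beta-1}\sin(\varphi-i\eta)^{-\beta}\,d\eta .
\]
For real $\beta$, its real and imaginary parts are denoted by $E'_\beta$ and $E''_\beta$.

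\begin{thm}\label{thm:two}
For every even $N$,
\begin{align}
\ev{L_0L_r}_N={}&(-1)^r\,\frac\pi4\sum_\pm\frac{X^{\pm2\alpha-3}}{\Gamma(\pm\alpha)^2}\,
\re\bigl(E_{1\mp\alpha}\overline{E_{\mp\alpha}}\bigr)
-\frac{\sigma^2E'_\alpha E'_{-\alpha}+c^2E''_\alpha E''_{-\alpha}}{2X^2}\nonumber\\
&-\frac{\alpha^2\bigl(c^2E'_{1+\alpha}E'_{1-\alpha}+\sigma^2E''_{1+\alpha}E''_{1-\alpha}\bigr)}{2X^4}.\label{two}
\end{align}
As $X\to\infty$, uniformly in $N$ and $r$,
\begin{equation}\label{asym}
\ev{L_0L_r}_N=\frac{(-1)^r\pi}{4\Gamma(\alpha)^2}\,X^{2\alpha-3}-\frac{\sigma^2}{2X^2}
+O\bigl(X^{2\alpha-5}+X^{-2\alpha-3}+X^{-4}\bigr).
\end{equation}
\end{thm}

When $N\to\infty$ at fixed $r$, we have $X\to\pi r$ and
\[
E_\beta\to\frac1{\Gamma(\beta)}\int_0^\infty e^{-s}s^{\beta-1}\Bigl(1-\frac{is}{\pi r}\Bigr)^{-\beta}ds .
\]
This gives (\ref{intro}). The exponent is smaller than the conjectured one for every $n\ne4$, since
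\[
\frac n4-\Bigl(3-\frac4{\sqrt n}\Bigr)=\frac{(\sqrt n-2)^2(\sqrt n+4)}{4\sqrt n}.
\]

\noindent{\sl Remark.}\quad The case $n=4$ provides a check, because the state is then a product of two Haldane--Shastry states. In the infinite chain $E_0=1$ and $E_{-1}=1+i/X$, and (\ref{two}) becomes $(-1)^r\,{\rm Si}(\pi r)/(2\pi r)$. This is twice the known spin-$1/2$ correlation of Gebhard and Vollhardt \cite{GV}, as it should be.

\begin{thm}\label{thm:neel}
Let $2\le n\le15$, and let $A_1,\dots,A_p$ be antisymmetric. For odd $p$, $\ev{A_1\cdots A_p}_N=0$. For $p=2m$, as $N\to\infty$ with the $\sin(y_j-y_i)$, $i<j$, bounded away from zero,
\begin{equation}\label{neel}
(-1)^{\sum r_i}N^{m(3-2\alpha)}\ev{A_1\cdots A_p}_N
=\Bigl(\frac{-\pi}{\Gamma(\alpha)^2}\Bigr)^mW\prod_{i<j}\sin(y_j-y_i)^{(-1)^{j-i}(1-2\alpha)}+o(1),
\end{equation}
where $W$ is the free fermion correlator $W_\ve$ for $\ve=(-2,2,\dots,-2,2)$.
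\end{thm}

It remains to prove these three theorems.

\subsection{Proof of (\ref{form})}

Apply Proposition \ref{prop:double} to each set of occupied sites. Only sets of even size occur, so
\[
\bigl(\Psi_N^\tau(x),\Psi_N^\tau(y)\bigr)=\frac12\sum_\pm\tr\Bigl((x^\dagger\otimes y)\prod_j\bigl(\mu\pm I(\theta_j)\bigr)\Bigr).
\]
We use Proposition \ref{prop:wick}. For fixed $x$ and $y$, only finitely many modes $I_m$ enter the normal ordered product, and those with $m\ne0$ enter only to bounded degree. The zero mode commutes with them and takes finitely many eigenvalues. Hence it is enough to prove the following. For trigonometric polynomials $h$ of fixed degree, with constant term $h_0$,
\begin{equation}\label{hill}
\frac{\det(\partial+N\tau/2+h)}{\det(\partial+N\tau/2)}\longrightarrow
\begin{cases}\cosh\pi h_0&(\tau=0),\\ \exp\bigl(2h_0\arctan(1/\tau)\bigr)&(\tau>0),\end{cases}
\end{equation}
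locally uniformly in the complex coefficients of $h$. Indeed, the Taylor coefficients then converge as well, and we may substitute $h=\pm I/\sqrt n$.

The left hand side of (\ref{hill}) is $\det(1+T_N)$, where $T_N=(\partial+N\tau/2)^{-1}h$. In the basis $e_k$ of $\TT$ the first factor is diagonal, and $h$ is a cyclic band matrix with $h_0$ on the diagonal once $N$ is large. Recall that $\det_2(1+T)=e^{-\tr T}\det(1+T)$ extends continuously to Hilbert--Schmidt operators \cite{Sim}.

\medskip\noindent{\bf The case $\tau>0$:}\quad
The Hilbert--Schmidt norm of $T_N$ is $O(N^{-1/2})$, and
\[
\tr T_N=h_0\sum_{|k|\le K}\frac1{ik+N\tau/2}\longrightarrow2h_0\arctan(1/\tau).
\]
This gives (\ref{hill}).

\medskip\noindent{\bf The case $\tau=0$:}\quad
Now $\tr T_N=0$. Let $T=(d/d\theta)^{-1}h$ act on antiperiodic functions. The matrices $T_N$ and $T$ differ only in rows with $|k|\ge K-\deg h$, and the entries of these rows are $O(1/|k|)$. So $T_N\to T$ in Hilbert--Schmidt norm, and the limit in (\ref{hill}) is $\det_2(1+T)$.

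On $[0,2\pi]$ the kernel of $T$ is $\frac12{\rm sgn}(\theta-\theta')h(\theta')$. Symmetrizing the integral for $\tr T^l$, $l\ge2$, we see that it is a constant multiple of $h_0^l$. Therefore $\det_2(1+T)$ depends only on $h_0$. For constant $h$ it equals $\prod_{k>0}(1+h_0^2/k^2)=\cosh\pi h_0$. \qed

\subsection{Proof of (\ref{two}) and (\ref{asym})}

\step1 For $A_1=A_2=L$ we have $O_L^2=-\chi^1\chi^2$ and $O_L^{-2}=\chi^{*1}\chi^{*2}$. Hence
\[
W_{(2,-2)}=W_{(-2,2)}=-\frac1{4\sin^2\varphi}.
\]
Since $\partial$ is antisymmetric and $N-2$ is even, $D(\alpha,-\alpha)=D(-\alpha,\alpha)$. Also $w_1w_2=1$ and $n=4/\alpha^2$. Put $\epsilon=(-1)^r$. Proposition \ref{prop:red} and Theorem \ref{thm:det} give
\begin{equation}\label{CM}
\ev{L_0L_r}_N=-\epsilon\,\frac{\alpha\sin\pi\alpha}{4\pi X^2}\,\det M,
\end{equation}
with $(\alpha_1,\alpha_2)=(\alpha,-\alpha)$. We may take $\alpha\ne1$, and recover $\alpha=1$ by continuity.

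\step2 Let $F_\beta=\Gamma(\beta)X^{-\beta}E_\beta$, with real and imaginary parts $F'_\beta,F''_\beta$. From the definitions,
\[
G_{11}=-iF_\alpha,\qquad G_{12}=-F_{1+\alpha},\qquad G_{21}=\overline{F_{1-\alpha}},\qquad G_{22}=-i\,\overline{F_{-\alpha}} .
\]
By Lemma \ref{lem:ray},
\[
M_1=c(V_1-V_2)-\sigma(U_1-U_2),\qquad M_2=c(V_1+V_2)+\sigma(U_1+U_2).
\]
Therefore
\begin{align*}
\det M&=\sin\pi\alpha\,(V_1\wedge U_1-V_2\wedge U_2)+2c^2\,V_1\wedge V_2-2\sigma^2\,U_1\wedge U_2\\
&=\sin\pi\alpha\,\re\bigl(F_{1-\alpha}\overline{F_{-\alpha}}-F_{1+\alpha}\overline{F_\alpha}\bigr)\\
&\qquad+2\epsilon c^2\bigl(F'_{1+\alpha}F'_{1-\alpha}-F''_\alpha F''_{-\alpha}\bigr)
-2\epsilon\sigma^2\bigl(F'_\alpha F'_{-\alpha}-F''_{1+\alpha}F''_{1-\alpha}\bigr).
\end{align*}
Substituting this in (\ref{CM}) and using $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$, we obtain (\ref{two}).

\step3 The substitution $\eta=s/N$ gives $E_\beta=\Gamma(\beta)^{-1}\int_0^\infty e^{-s}s^{\beta-1}f(s)\,ds$, where
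\[
f(s)=\Bigl(\frac{N\sinh(s/N)}s\Bigr)^{\beta-1}\Bigl(\cosh\frac sN-i\cot\varphi\,\sinh\frac sN\Bigr)^{-\beta}.
\]
Both $1/N$ and $|\cot\varphi|/N$ are at most $1/X$, and the last bracket has real part at least 1. Hence, as $X\to\infty$, the function $f(s)-1-i\beta s\cot\varphi/N$ and its first two derivatives are $O(X^{-2}e^{s/2})$.

Since $\alpha\le\sqrt2$, all the $\beta$ that occur exceed $-2$. Two integrations by parts make the integral convergent at $s=0$, and we find
\[
E'_\beta=1+O(X^{-2}),\qquad E''_\beta=O(X^{-1}).
\]
Thus (\ref{asym}) follows from (\ref{two}). \qed

\subsection{Proof of (\ref{neel})}

For odd $p$ the condition $\sum\ve_i=0$ cannot hold. Let $p=2m$. In Proposition \ref{prop:red} we have $\alpha_i=\pm\alpha$, and $\alpha>1/2$ because $n\le15$.

\step1 Let $\delta_i$ be the $i$-th unit row vector. Expanding the integrand of $G_{ij}$ at $\eta=0$ gives
\begin{align*}
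U_i&=(-1)^{r_i}\,\Gamma(1+\alpha_i)\,w_i\,N^{-\alpha_i}\bigl(-\delta_i/\alpha_i+O(1/N)\bigr),\\
V_i&=(-1)^{r_i}\,\Gamma(1+\alpha_i)\,w_i\,N^{-1-\alpha_i}\,u_i ,
\end{align*}
where $u_i$ is bounded and $(u_i)_j=1/\sin(y_i-y_j)+O(1/N)$ for $j\ne i$.

Expand $\det M$ by Lemma \ref{lem:ray}. In each term, row $i$ chooses one of the two points $i$ and $i+1$. Call a point a \emph{sink} if it is chosen twice and a \emph{source} if it is not chosen. Sinks and sources are equal in number, say $\nu$, and $\nu\le m$. The two rows at a sink $i$ give
\[
(-c_iV_i-\sigma_iU_i)\wedge(c_iV_i-\sigma_iU_i)=-\sin(\pi\alpha_i)\,U_i\wedge V_i .
\]
After division by $\prod\Gamma(1+\alpha_i)$ all coefficients are finite, even at $\alpha=1$. Since $\sum\alpha_i=0$, the term is $O(N^d)$ with
\[
d=\sum_{\rm sources}\alpha_i-\sum_{\rm sinks}\alpha_i-\nu\le\nu(2\alpha-1)\le m(2\alpha-1).
\]
Equality holds only if sinks and sources occupy the points alternately, with $\alpha_i=-\alpha$ at the sinks. So only the two alternating sequences $\ve$ contribute to the leading order. They contribute equally, since $D$ is even in $(\alpha_1,\dots,\alpha_p)$ and $W_\ve=W_{-\ve}$.

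\step2 Take $\alpha_i=(-1)^i\alpha$, so that the sinks are the odd points. Moving the last row to the top gives a sign $-1$, which cancels the sign in $U_{p+1}=-U_1$, $V_{p+1}=-V_1$. The leading term of $\det M/\prod\Gamma(1+\alpha_i)w_i$ is therefore
\[
\Bigl(\frac{\pi N^{2\alpha-1}}{\Gamma(1+\alpha)^2}\Bigr)^m\
\frac{\prod_{i\ {\rm odd}}w_i}{\prod_{j\ {\rm even}}w_j}\
\det\Bigl(\frac1{\sin(y_i-y_j)}\Bigr)_{i\ {\rm odd},\ j\ {\rm even}} .
\]
Put $\Pi=\prod_{i<j}\sin(y_j-y_i)^{(-1)^{j-i}}$. The ratio of the $w_i$ is $\Pi^{-2\alpha}$, and by Cauchy's formula the determinant is $(-1)^m\Pi$. Insert this in (\ref{D}), multiply by $n^{-m}=(\alpha^2/4)^m$, and add the two alternating sequences. The result is (\ref{neel}). \qed

\noindent{\sl Remark.}\quad
At level $k$ the field corresponding to $I$ has weight $k/2$, so it is a current only for $k=2$. Our results therefore neither prove nor disprove the conjecture for $k\ge3$. Currents also appear in the doubled form of the alternating $SU(n)$ states, for which deviations from WZW behaviour have been observed numerically \cite{TNS}; see also Ref.~\cite{BQ}. We expect these deviations to have the same origin, but we have not proved it.

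\section{References}
\begingroup
\renewcommand{\section}[2]{}
\begin{thebibliography}{99}

\bibitem{ANOT} T.~Arakawa, T.~Nakanishi, K.~Oshima and A.~Tsuchiya, {\em Spectral decomposition of path space in solvable lattice model}, Comm. Math. Phys. {\bf 181} (1996), 157.

\bibitem{BPS} D.~Bernard, V.~Pasquier and D.~Serban, {\em Spinons in conformal field theory}, Nucl. Phys. {\bf B428} (1994), 612.

\bibitem{BM} C.~Bloch and A.~Messiah, {\em The canonical form of an antisymmetric tensor and its application to the theory of superconductivity}, Nucl. Phys. {\bf 39} (1962), 95.

\bibitem{BQ} R.~Bondesan and T.~Quella, {\em Infinite matrix product states for long range $SU(N)$ spin models}, arXiv:1405.2971.

\bibitem{BLSa} P.~Bouwknegt, A.~W.~W. Ludwig and K.~Schoutens, {\em Spinon bases, Yangian symmetry and fermionic representations of Virasoro characters in conformal field theory}, Phys. Lett. {\bf B338} (1994), 448.

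\bibitem{BLSb} P.~Bouwknegt, A.~W.~W. Ludwig and K.~Schoutens, {\em Spinon basis for higher level $SU(2)$ WZW models}, hep-th/9412108.

\bibitem{CP} F.~Calogero and A.~M. Perelomov, {\em Some Diophantine relations involving circular functions of rational angles}, Linear Algebra Appl. {\bf 25} (1979), 91.

\bibitem{CS} J.~I. Cirac and G.~Sierra, {\em Infinite matrix product states, conformal field theory, and the Haldane--Shastry model}, Phys. Rev. B {\bf 81} (2010), 104431.

\bibitem{DFJMN} B.~Davies, O.~Foda, M.~Jimbo, T.~Miwa and A.~Nakayashiki, {\em Diagonalization of the XXZ Hamiltonian by vertex operators}, Comm. Math. Phys. {\bf 151} (1993), 89.

\bibitem{DRR} J.~Dubail, N.~Read and E.~H. Rezayi, {\em Edge-state inner products and real-space entanglement spectrum of trial quantum Hall states}, Phys. Rev. B {\bf 86} (2012), 245310.

\bibitem{GV} F.~Gebhard and D.~Vollhardt, {\em Correlation functions for Hubbard-type models: the exact results for the Gutzwiller wave function in one dimension}, Phys. Rev. Lett. {\bf 59} (1987), 1472.

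\bibitem{Gre} M.~Greiter, {\em Mapping of Parent Hamiltonians}, Springer Tracts in Modern Physics {\bf 244}, Springer, 2011.

\bibitem{Hal} F.~D.~M. Haldane, {\em Exact Jastrow--Gutzwiller resonating-valence-bond ground state of the spin-$1/2$ antiferromagnetic Heisenberg chain with $1/r^2$ exchange}, Phys. Rev. Lett. {\bf 60} (1988), 635.

\bibitem{HHTBP} F.~D.~M. Haldane, Z.~N.~C. Ha, J.~C. Talstra, D.~Bernard and V.~Pasquier, {\em Yangian symmetry of integrable quantum chains with long-range interactions and a new description of states in conformal field theory}, Phys. Rev. Lett. {\bf 69} (1992), 2021.

\bibitem{HSTN} B.~Herwerth, G.~Sierra, H.-H. Tu and A.~E.~B. Nielsen, {\em Excited states in spin chains from conformal blocks}, Phys. Rev. B {\bf 91} (2015), 235121.

\bibitem{JKKMP} M.~Jimbo, R.~Kedem, H.~Konno, T.~Miwa and J.-U.~H. Petersen, {\em New level-0 action of $U_q(\slh)$ on level-1 modules}, q-alg/9505009.

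\bibitem{MR} G.~Moore and N.~Read, {\em Nonabelions in the fractional quantum Hall effect}, Nucl. Phys. {\bf B360} (1991), 362.

\bibitem{NCS} A.~E.~B. Nielsen, J.~I. Cirac and G.~Sierra, {\em Quantum spin Hamiltonians for the $SU(2)_k$ WZW model}, J. Stat. Mech. (2011), P11014.

\bibitem{PS} A.~Pressley and G.~Segal, {\em Loop Groups}, Oxford University Press, 1986.

\bibitem{Sha} B.~S. Shastry, {\em Exact solution of an $S=1/2$ Heisenberg antiferromagnetic chain with long-ranged interactions}, Phys. Rev. Lett. {\bf 60} (1988), 639.

\bibitem{Sim} B.~Simon, {\em Trace Ideals and Their Applications}, 2nd ed., AMS, 2005.

\bibitem{SP} J.-M. St\'ephan and F.~Pollmann, {\em Full counting statistics in the Haldane--Shastry chain}, Phys. Rev. B {\bf 95} (2017), 035119.

\bibitem{TRSG} R.~Thomale, S.~Rachel, P.~Schmitteckert and M.~Greiter, {\em A family of spin-$S$ chain representations of $SU(2)_k$ Wess--Zumino--Witten models}, Phys. Rev. B {\bf 85} (2012), 195149.

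\bibitem{Tu} H.-H. Tu, {\em Projected BCS states and spin Hamiltonians for the $SO(n)_1$ Wess--Zumino--Witten model}, Phys. Rev. B {\bf 87} (2013), 041103.

\bibitem{TNS} H.-H. Tu, A.~E.~B. Nielsen and G.~Sierra, {\em Quantum spin models for the $SU(n)_1$ Wess--Zumino--Witten model}, arXiv:1405.2950.

\bibitem{Var} A.~N. Varchenko, {\em The Euler beta-function, the Vandermonde determinant, Legendre's equation, and critical values of linear functions on a configuration of hyperplanes. I}, Math. USSR Izv. {\bf 35} (1990), 543.

\end{thebibliography}
\endgroup

\end{document}
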